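# An elementary proof of the Bringmann–Kane identities for ternary forms with congruence conditions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Q_a=a_1x_1^2+a_2x_2^2+a_3x_3^2$; we also call the variables $x,y,z$. Let $r_a(n)$ count the integer solutions of $Q_a=n$, and let $r_{a,h,N}(n)$ count those congruent to $h$ modulo $N$. The main theorem of Bringmann and Kane [BK, Theorem 1.1] states that

$$r_{a,h,N}(n)=d(n)\,r_a(n)\qquad(n\ge1)\tag{1}$$

for the triples $(a,h,N)$ and periodic functions $d$ in their Appendix A.

**Previous work.** The proof in [BK] uses modular forms of weight 3/2, the valence formula, and computer checks of up to 127,401,984 coefficients. The authors observe that many entries, but not all, follow from congruences and reordering the variables. For one of the others they ask for a combinatorial proof.

They also outline a route through the Siegel–Weil formula for cosets of class number one; see also Singhal [S]. Kane, Kim and Varadharajan [KKV] obtain class number formulas algebraically, but without congruence conditions. We know of no other proof of (1).

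**What is new.** We show that congruences, signed permutations and four short lemmas suffice. The proof uses no modular forms, mass formula, class numbers or computer, and it depends on no cited result. It also answers the combinatorial question in [BK].

Bijections of this kind are familiar from work on triangular numbers [CH, KO]. Lemma 3 is classical and appears in [KO]. The first two cases of Lemma 4 are equivalent to cases of the relations in [ACH].

We write "$m(M):v$" for the value $v$ on the class $m$ modulo $M$. Unlisted classes have value zero.

**Theorem.** Identity (1) holds for every row of Tables 1–5, with $d$ given in the last column. It also holds for $a=(1,2,2)$, $N=6$ and $h=(1,0,3)$ or $(3,1,2)$, with $d=19(24):1/12$.

**Scope.** The source text of [BK] from which we worked has 115 entries in Appendix A. The Theorem covers all of them, together with the further cosets written out in the body of that paper, and it determines $d$ on every residue class. Ten entries are false as printed. Their corrections are marked † and explained in §6.

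That appendix appears to be abridged: several blocks begin with "(cont.)", and Appendix C mentions forms that have no entries. We could not inspect entries absent from that text, and we do not claim to have verified them.

## 2. Splitting into primes

If $r_a(n)=0$, then (1) is trivial. Otherwise choose a solution of $Q_a=n$ uniformly at random, and write $P$ for probability. Let $E$ be the event that $x_i\equiv\pm h_i\pmod N$ for each $i$, with independent signs. Changing signs gives

$$r_{a,h,N}(n)/r_a(n)=2^{-s}P(E),\qquad s=\#\{i:2h_i\not\equiv0 \bmod N\}.$$

For $p^t\parallel N$, define $E_p$ in the same way modulo $p^t$, and put $e_p=P(E_p)$. In every row, each $h_i$ satisfies $2h_i\not\equiv0\pmod{p^t}$ for at most one $p$. Hence $E=\bigcap_pE_p$.

We compute the $e_p$ in §§3–4. In §5 we check that the events are independent, so that

$$d(n)=2^{-s}\prod_{p\mid N}e_p.\tag{2}$$

The last column of each table is (2), with the classes combined by the Chinese remainder theorem. Each rule below may be applied with the variables in any order.

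## 3. Odd primes

Let $U=\{i:p\nmid a_i\}$. For rules O1 and O2, assume that $p\mid h_i$ for $i\in U$, and that $\sum_{i\in U}a_ix_i^2$ has no nontrivial zero modulo $p$. In our rows this sum is, modulo $p$, a unit times $x^2$, or $x^2+y^2$ with $p=3,7$, or $x^2+3y^2$ with $p=5$.

Then $e_p=0$ unless $n\equiv Q_a(h)\pmod{p^2}$. On that class, every solution has $p\mid x_i$ for $i\in U$, and

$$\sum_{i\notin U}(a_i/p)x_i^2\equiv\sum_{i\notin U}(a_i/p)h_i^2\pmod p.\tag{3}$$

**O1.** Suppose that (3) has a single term with a unit coefficient, or amounts to $y^2+z^2\equiv2$ or $y^2-z^2\equiv\pm1$ modulo 3. Then it determines each square modulo $p$, so $e_p=1$ on that class.

**O2.** Suppose that (3) has two equal coefficients and amounts to $y^2+z^2\equiv1\pmod3$ or $y^2+z^2\equiv3,5,6\pmod7$. Then it determines two distinct squares up to order. Swapping the variables gives $e_p=1/2$ on that class.

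Three further situations occur at $p=3$.

**O3.** Let $a=(1,1,1)$ and $3\nmid Q_a(h)$. The number of coordinates prime to 3 is congruent to $n$ modulo 3. Permuting them gives $e_3=1/3$ for $n\equiv Q_a(h)\pmod3$, and $e_3=0$ otherwise.

**O4.** Let $Q_a=\alpha x^2+9\alpha y^2+3\gamma z^2$ with $3\nmid\alpha\gamma$, and let $h\equiv(0,\pm1,0)\pmod3$. The event $E_3$ requires $9\mid n$. This in turn forces $x=3u$, $3\mid z$ and $n/9\equiv\alpha(u^2+y^2)\pmod3$. Swapping $u$ and $y$ gives
$$e_3=\quad 9\alpha(27):1/2,\qquad 18\alpha(27):1.$$

**O5.** For $a=(1,2,6)$ and $h\equiv(0,0,\pm1)\pmod3$, we have $e_3=6(9):1/3$. Indeed, $E_3$ requires $n\equiv6\pmod9$, and is then equivalent to $3\mid x$. So the following lemma applies.

**Lemma 1.** For $x^2+2y^2+6z^2=n\equiv6\pmod9$, we have $P(3\mid x)=1/3$.

*Proof.* Every solution has $x\equiv\pm y\pmod3$. Those with $x\equiv y$ are parametrized by
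$$x=u-2v,\qquad y=u+v,\qquad u^2+2v^2+2z^2=n/3\equiv2\pmod3.$$
Either 3 divides $u$ and exactly one of $v,z$, or $3\nmid uvz$. In the first case swap $v$ and $z$, and in the second negate $u$. This involution changes whether $3\mid u+v$.

Thus the solutions with $x\equiv y\equiv0$ are as numerous as those with $x\equiv y\not\equiv0$. Negating $y$ gives the same number with $x\equiv-y\not\equiv0$. ∎

**Table 1: odd $N$.**

| $a$ | $h;\,N$ | rule | $d$ |
|---|---|---|---|
|1,1,1|0,0,1; 3|O3|1(3): 1/6|
|1,1,1|0,1,1; 3|O3|2(3): 1/12|
|1,1,21|0,0,3; 7|O1|42(49): 1/2|
|1,3,3|0,0,1; 3|O2|3(9): 1/4|
|1,3,3|0,1,1; 3|O1|6(9): 1/4|
|1,6,6|0,0,1; 3|O2|6(9): 1/4|
|1,6,6|0,1,1; 3|O1|3(9): 1/4|
|1,6,16|0,1,0; 3|O1|6(9): 1/2 †|
|2,3,6|0,0,1; 3|O1|6(9): 1/2|
|2,3,6|0,1,0; 3|O1|3(9): 1/2|
|3,3,7|7,7,9; 21|O1, O1|420(441): 1/8|
|3,3,8|0,1,0; 3|O2|3(9): 1/4|
|3,3,8|1,1,0; 3|O1|6(9): 1/4|
|3,4,12|1,0,1; 3|O1|6(9): 1/4|
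|3,7,7|7,3,6; 21|O1, O2|21(441): 1/16|
|3,10,30|1,0,1; 3|O1|6(9): 1/4|

## 4. The prime 2

**Halving.** Two observations remove forced factors of 2.

- If exactly one coefficient is odd and $n$ is even, then its variable is even.
- If two coefficients are odd and congruent modulo 4, and 4 divides both $n$ and the third coefficient, then those two variables are even.

Halve such variables and cancel the common power of 2. When $c\mid n$, repeating this identifies the solutions of $Q_a=n$ with those of $Q_b=k$, where $k=n/c$. The tables give $c$ and $b$; a dash means $c=1$ and $b=a$. In each row $E_2$ implies $c\mid n$.

**Patterns.** In the new variables, $E_2$ is a pattern of three symbols:

- `0` and `2` mean congruent to 0 and 2 modulo 4;
- `1` and `3` mean congruent to $\pm1$ and $\pm3$ modulo 8;
- `e`, `o` and `*` mean even, odd and unrestricted.

Thus `0`, `1`, `2`, `3` say exactly that the square is $0,1,4,9$ modulo 16.

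Column $e_2$ lists classes of $k$, whereas column $d$ lists classes of $n$. Evaluating $Q_b$ on the pattern shows that $e_2=0$ off the listed classes. It remains to prove the listed values.

### 4.1 Congruences and permutations

In Table 2, the class of $k$ forces the pattern up to permuting variables with equal coefficients. If there are $t$ arrangements, then $e_2=1/t$. The parities are read from $k$ as follows.

1. Suppose all $b_i$ are odd. If they are congruent modulo 4, then $k\bmod4$ gives the number of odd variables. If only two are congruent and $k\equiv2\pmod4$, those two variables are odd and the third is even. This also covers $(1,9,12)$, written as $x^2+9y^2+3(2z)^2$.
2. Suppose $b=(\alpha,\alpha,2\gamma)$ with $\alpha,\gamma,k$ odd. Exactly one of $x,y$ is odd, and $k\bmod4$ gives the parity of $z$.
3. Suppose $k$ and exactly one $b_i$ are odd. Then $k$ is congruent modulo 8 to the sum of the coefficients of the odd variables.

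In cases 1 and 2, $k\bmod8$ next gives the parity of the number of entries `2` at odd coefficients. When the remaining terms are known modulo 16, $k\bmod16$ gives the parity of the number of entries `3` at odd coefficients.

For example, take $a=(3,4,4)$, $h=(8,3,9)$, $N=24$, one of the largest computations in [BK]. Put $x=2u$. The congruence $3u^2+y^2+z^2\equiv10\pmod{16}$ forces `031` or `013`, so $e_2=1/2$ for $n\equiv40\pmod{64}$. Rule O1 gives $e_3=3(9):1$. Since $s=3$, we get $d=552(576):1/16$.

**Table 2.**

| $a$ | $h;\,N$ | $c;\,b$ | pattern | $e_2$ | odd $p$ | $d$ |
|---|---|---|---|---|---|---|
|1,1,1|0,1,1; 4|–|`0oo`|2(8): 1/3| |2(8): 1/12|
|1,1,1|0,1,2; 4|–|`0o2`|5(8): 1/6| |5(8): 1/12|
|1,1,1|1,1,1; 4|–|`ooo`|3(8): 1| |3(8): 1/8|
|1,1,3|1,3,2; 8|–|`132`|6(16): 1/2| |6(16): 1/16 †|
|1,1,3|3,3,2; 12|–|`oo2`|6(8): 1|O1|30(72): 1/8|
|1,1,3|3,3,4; 12|–|`oo0`|2(8): 1|O1|66(72): 1/8|
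|1,1,4|0,0,1; 4|4; 1,1,1|`eeo`|1(4): 1/3| |4(16): 1/6|
|1,1,21|7,7,1; 14|–|`ooo`|7(8): 1|O1|119(392): 1/2|
|1,1,21|7,7,3; 14|–|`ooo`|7(8): 1|O1|287(392): 1/2|
|1,1,21|7,7,5; 14|–|`ooo`|7(8): 1|O1|231(392): 1/2|
|1,2,4|0,0,1; 4|4; 1,2,1|`eeo`|1(4): 1/2| |4(16): 1/4|
|1,2,4|0,1,1; 4|2; 2,1,2|`eoo`|3(8): 1/2| |6(16): 1/8|
|1,2,4|0,2,1; 4|4; 1,2,1|`eoo`|3(4): 1/2| |12(16): 1/4|
|1,2,4|1,1,1; 4|–|`ooo`|7(8): 1| |7(8): 1/8|
|1,2,6|3,3,2; 6|–|`ooe`|3(8): 1|O5|51(72): 1/6 †|
|1,2,6|3,0,1; 6|–|`oeo`|7(8): 1|O5|15(72): 1/6|
|1,2,16|0,4,3; 8|16; 1,2,1|`eo3`|11,15(16): 1/2| |176,240(256): 1/4|
|1,3,3|0,1,1; 4|–|`0oo`|6(8): 1| |6(8): 1/4|
|1,4,4|0,1,1; 4|4; 1,1,1|`eoo`|2(4): 1/3| |8(16): 1/12 †|
|1,4,8|0,1,1; 4|4; 1,1,2|`eoo`|3(4): 1/2| |12(16): 1/8|
|1,6,16|0,2,1; 4|8; 2,3,2|`*oo`|5(8): 1/2; 7(8): 1| |40(64): 1/4; 56(64): 1/2|
|1,8,8|0,1,2; 4|8; 2,1,1|`*o2`|5,7(8): 1/2| |40,56(64): 1/4|
|1,9,12|3,1,0; 6|–|`ooe`|2(8): 1|O4|18(216): 1/2; 90(216): 1/4|
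|1,9,12|3,1,3; 6|–|`ooo`|6(8): 1|O4|126(216): 1/2; 198(216): 1/4 †|
|1,16,24|0,3,2; 8|16; 1,1,6|`e3o`|3,15(16): 1/2| |48,240(256): 1/8|
|2,2,3|0,3,1; 6|–|`eoo`|5(8): 1/2|O1|21(72): 1/4 †|
|2,2,3|0,3,2; 6|2; 1,1,6|`eo*`|1(2): 1/2|O1|30(36): 1/4|
|2,2,3|3,3,1; 6|–|`ooo`|7(8): 1|O1|39(72): 1/2|
|2,2,3|1,2,2; 8|2; 1,1,6|`12o`|11(16): 1/2| |22(32): 1/16|
|2,3,8|12,4,3; 24|8; 1,6,1|`2o3`|3(16): 1/2|O1|408(1152): 1/8|
|2,3,8|12,4,9; 24|8; 1,6,1|`2o1`|11(16): 1/2|O1|984(1152): 1/8|
|2,3,18|0,3,2; 6|–|`eoe`|3(8): 1|O4|99(216): 1/4; 171(216): 1/2|
|2,3,18|3,3,1; 6|–|`ooo`|7(8): 1|O4|63(216): 1/2; 207(216): 1/4|
|3,4,4|8,3,9; 24|4; 3,1,1|`031`|10(16): 1/2|O1|552(576): 1/16|
|3,4,12|2,0,1; 4|4; 3,1,3|`o0o`|6(8): 1| |24(32): 1/2|
|3,7,7|7,1,3; 14|–|`ooo`|1(4): 1|O2|21(196): 1/8|
|3,7,7|7,1,5; 14|–|`ooo`|1(4): 1|O2|133(196): 1/8|
|3,7,7|7,3,5; 14|–|`ooo`|1(4): 1|O2|189(196): 1/8|
|3,8,12|2,1,2; 4|4; 3,2,3|`oo2`|1(8): 1/2| |4(32): 1/4|
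|3,8,48|0,1,1; 4|8; 6,1,6|`*oo`|5(8): 1; 7(8): 1/2| |40(64): 1/4; 56(64): 1/8|
|3,10,30|1,0,1; 6|–|`oeo`|1(8): 1|O1|33(72): 1/4|

### 4.2 Cubic symmetry

**Lemma 2.** For $x^2+y^2+2z^2=k\equiv2,4\pmod8$, the variables $x,y$ are both odd with probability $2/3$, and otherwise both even. For $k\equiv6\pmod8$ they are both even.

*Proof.* Put $x=u+v$ and $y=u-v$, so that $u^2+v^2+z^2=k/2$. If $k/2\equiv1,2\pmod4$, one of $u,v,z$ differs in parity from the other two. It is $z$ with probability $1/3$, and exactly then $x,y$ are even. If $k/2\equiv3\pmod4$, then $u,v,z$ are all odd. ∎

If $k\equiv2\pmod4$ and $x,y$ are even, then $z$ is odd. The number of entries `2` is then $0,1,2$ according as $k\equiv2,6,10\pmod{16}$. Together with the swap of $x$ and $y$, this proves column $e_2$ of Table 3.

**Table 3.**

| $a$ | $h;\,N$ | $c;\,b$ | pattern | $e_2$ | $d$ |
|---|---|---|---|---|---|
|1,1,8|0,0,1; 4|4; 1,1,2|`eeo`|2(8): 1/3; 6(8): 1|8(32): 1/6; 24(32): 1/2 †|
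|1,4,8|0,0,1; 4|4; 1,1,2|`e0o`|2(16): 1/3; 6(16): 1/2|8(64): 1/6; 24(64): 1/4|
|1,4,8|0,2,1; 4|4; 1,1,2|`e2o`|6(16): 1/2; 10(16): 1/3|24(64): 1/4; 40(64): 1/6|
|1,8,8|0,1,1; 4|8; 2,1,1|`*oo`|2,4(8): 2/3|16,32(64): 1/6|

### 4.3 Hexagonal symmetry

**Lemma 3.** If $m\equiv4\pmod8$, two thirds of the solutions of $x^2+3y^2=m$ have $x,y$ odd. The others have pattern `20` or `02`, according as $m\equiv4$ or $12\pmod{16}$.

*Proof.* The even solutions are $(2u,2v)$ with $u+v$ odd, which gives the last assertion. The involution
$$(x,y)\mapsto\left(\frac{x+3y}2,\frac{x-y}2\right)$$
preserves the form. It exchanges the even solutions with the odd solutions satisfying $x\equiv y\pmod4$. Negating $y$ shows that these are half of the odd solutions. ∎

Each form in Table 4 is $\alpha m+\gamma z^2$ with $m=x^2+3y^2$, up to order. There are two cases.

- $\alpha$ is odd, $\gamma\equiv2\pmod4$, and $n$ is even. Then $4\mid m$. So $n\bmod4$ gives the parity of $z$, and $n\bmod8$ gives $m\bmod8$. If $z$ is odd, $n\bmod16$ gives $m\bmod16$.
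- $\alpha\equiv2\pmod4$, $\gamma$ is odd, and $4\mid n$. Then $z$ is even and $4\mid m$. So $n\bmod8$ gives $z\bmod4$, and $n\bmod16$ gives $m\bmod8$.

If $8\mid m$, then $x,y$ are even. Otherwise apply Lemma 3 for each fixed $z$. This proves column $e_2$ of Table 4, where $k=n$ throughout.

**Table 4.**

| $a$ | $h;\,N$ | pattern | $e_2$ | odd $p$ | $d$ |
|---|---|---|---|---|---|
|1,2,6|0,3,1; 6|`eoo`|8,12(16): 2/3|O5|24,60(144): 1/9|
|1,3,6|0,0,1; 6|`eeo`|2(8): 1/3; 6(16): 1|O1|42(72): 1/6; 6(144): 1/2|
|1,3,6|0,2,3; 6|`eeo`|2(8): 1/3; 6(16): 1|O1|66(72): 1/6; 102(144): 1/2 †|
|1,3,6|3,1,0; 6|`ooe`|4(8): 2/3|O1|12(72): 1/3|
|1,3,10|5,5,2; 10|`ooe`|4(8): 2/3|O1|140(200): 1/3|
|1,3,10|5,5,3; 10|`ooo`|6(8): 2/3|O1|190(200): 1/3|
|1,3,10|5,5,4; 10|`ooe`|4(8): 2/3|O1|60(200): 1/3|
|1,3,10|0,2,3; 12|`02o`|6(16): 1/3|O1|102(144): 1/12|
|1,3,10|6,4,3; 12|`20o`|14(16): 1/3|O1|30(144): 1/12|
|1,3,30|5,5,3; 10|`ooo`|2(8): 2/3|O1|170(200): 1/3|
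|1,3,30|5,5,4; 10|`ooe`|4(8): 2/3|O1|180(200): 1/3|
|2,3,6|1,0,1; 4|`o0o`|8(16): 2/3| |8(16): 1/6|
|2,3,6|1,2,1; 4|`o2o`|4(16): 2/3| |4(16): 1/6|
|2,3,9|1,0,2; 4|`o02`|6(16): 1/3| |6(16): 1/6|
|2,5,6|5,8,5; 20|`o0o`|8(16): 2/3|O1|120(400): 1/12|
|2,6,15|5,5,4; 20|`oo0`|8(16): 2/3|O1|40(400): 1/12|
|2,6,15|5,5,6; 20|`oo2`|4(16): 2/3|O1|340(400): 1/12|
|2,6,15|5,5,8; 20|`oo0`|8(16): 2/3|O1|360(400): 1/12|
|3,10,30|0,1,1; 4|`0oo`|8(16): 2/3| |8(16): 1/6 †|
|3,10,30|2,1,1; 4|`2oo`|4(16): 2/3| |4(16): 1/6|

### 4.4 A reflection that reverses all parities

All remaining rows reduce to one of five forms $Q=\alpha x^2+\beta y^2+2\gamma z^2$, with $\alpha,\beta,\gamma$ odd and $\alpha\equiv\beta\pmod4$. Let $B$ be the symmetric bilinear form with $B(v,v)=Q(v)$. Take $g$ from the following list and put $w=(g,1,1)$. Then $Q(w)=8g$ and $B(v,w)=g\,\ell(v)$.

| form | 1,1,6 | 3,3,2 | 1,5,2 | 1,5,10 | 1,9,6 |
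|---|---|---|---|---|---|
|$g$|1|1|1|5|3|
|$\ell$|$x+y+6z$|$3x+3y+2z$|$x+5y+2z$|$x+y+2z$|$x+3y+2z$|

**Lemma 4.** Let $k\equiv2\gamma+4\alpha j\pmod{16}$, where $0\le j\le3$. Every solution of $Q=k$ has type `ooe` or `eeo`. The probability of `ooe` is $0,\frac12,0,1$ for $j=0,1,2,3$, respectively. For $j=2$ the pattern is `221` or `223`, and $k\bmod32$ determines which.

*Proof.* The two types follow from $k\equiv2\pmod4$. A vector of type `eeo` with $i$ entries `2` has
$$Q\equiv2\gamma+4\alpha i\pmod{16},\qquad 0\le i\le2.\tag{4}$$
A vector of type `ooe` has $Q\equiv\alpha+\beta\equiv2\gamma+4\pmod8$, since $8\mid Q(w)$. This settles $j=0,2,3$. For $j=2$, the congruence $k\equiv4\alpha+4\beta+2\gamma z^2\pmod{32}$ determines $z^2\bmod16$.

Let $j=1$, and let $A$ be the set of solutions with $\ell\equiv4\pmod8$. The reflection
$$v\mapsto v-\frac{\ell(v)}4\,w$$
preserves $Q$ and negates $\ell$. It therefore maps $A$ to itself, and there it reverses every parity. So $A$ contains equally many solutions of each type. It remains to show that $A$ contains half of each type.

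For type `eeo`, exactly one of $x,y$ is $2\bmod4$, so $4\mid\ell$. Negating $z$ changes $\ell$ by $4\bmod8$, so half of these solutions lie in $A$.

For type `ooe`, $\ell$ is even and negating $y$ changes it by $2\bmod4$. So half of these solutions have $4\mid\ell$. None has $8\mid\ell$, for then $v-w$ would have type `eeo` and
$$Q(v-w)=k-2g\ell(v)+8g\equiv2\gamma+12\alpha\pmod{16},$$
contrary to (4). ∎

Lemma 4 proves the entries of Table 5 with $k$ even. Those with $k$ odd follow from case 2 of §4.1.

**Table 5.**

| $a$ | $h;\,N$ | $c;\,b$ | pattern | $e_2$ | odd $p$ | $d$ |
|---|---|---|---|---|---|---|
|1,1,6|3,3,2; 6|–|`ooe`|2(16): 1; 10(16): 1/2|O1|114(144): 1/2; 42(144): 1/4|
|1,1,6|2,2,1; 8|–|`221`|14(32): 1| |14(32): 1/8|
|1,1,6|2,2,3; 8|–|`223`|30(32): 1| |30(32): 1/8|
|1,4,24|0,3,2; 6|4; 1,1,6|`*oe`|1(4), 10(16): 1/2; 2(16): 1|O1|132(144), 168(576): 1/4; 456(576): 1/2|
|1,4,24|4,2,1; 8|4; 1,1,6|`221`|14(32): 1| |56(128): 1/4 †|
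|1,4,24|4,2,3; 8|4; 1,1,6|`223`|30(32): 1| |120(128): 1/4|
|1,5,8|0,4,5; 20|4; 1,5,2|`eeo`|2(8): 1; 6(16): 1/2|O1|680(800): 1/4; 280(1600): 1/8|
|1,5,8|0,8,5; 20|4; 1,5,2|`eeo`|2(8): 1; 6(16): 1/2|O1|520(800): 1/4; 920(1600): 1/8|
|1,5,40|4,4,3; 8|4; 1,5,10|`223`|18(32): 1| |72(128): 1/2|
|1,6,9|6,3,2; 12|–|`2o2`|14(16): 1|O4|126(432): 1/4; 414(432): 1/8|
|1,9,24|0,4,3; 12|4; 1,9,6|`eeo`|6(8): 1; 10(16): 1/2|O4|504(864): 1/4; 792(864), 936(1728): 1/8; 360(1728): 1/16|
|1,9,24|12,4,3; 24|4; 1,9,6|`223`|30(32): 1|O4|504(3456): 1/4; 1656(3456): 1/8|
|1,9,24|12,4,9; 24|4; 1,9,6|`221`|14(32): 1|O4|2232(3456): 1/4; 3384(3456): 1/8|
|1,16,24|0,3,4; 12|16; 1,1,6|`*oe`|1(4), 10(16): 1/2; 2(16): 1|O1|528(576), 672(2304): 1/8; 1824(2304): 1/4|
|2,5,10|1,0,1; 4|2; 1,10,5|`oeo`|6(16): 1; 14(16): 1/2| |12(32): 1/4; 28(32): 1/8|
|3,8,12|2,0,1; 6|4; 3,2,3|`*eo`|3(4), 14(16): 1/2; 6(16): 1|O1|60(144), 312(576): 1/8; 24(576): 1/4|
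|3,8,48|0,0,1; 4|16; 3,2,3|`*eo`|3(4), 14(16): 1/2; 6(16): 1| |48(64), 224(256): 1/4; 96(256): 1/2|

## 5. Completion of the proof

**Independence.** In every row $N$ has at most two prime factors. An event of probability 0 or 1 is independent of every event. So (2) holds whenever $N$ is a prime power, or rule O1 is used, or $e_2$ takes only the values 0 and 1. Just two rows remain.

- Let $a=(1,2,6)$ and $h=(0,3,1)$. For $n\equiv6\pmod9$, the event $E_3$ says that $3\mid x$. We computed $e_2$ by applying Lemma 3 to $(y,z)$ for each fixed $x$. Hence $E_2$ and $E_3$ are independent.
- Let $a=(1,9,24)$ and $h=(0,4,3)$. When $e_3=1/2$, the swap $(3u,y,z)\mapsto(3y,u,z)$ of rule O4 exchanges $E_3$ with its complement. It preserves $E_2$, which says that $4\mid x$, $4\mid y$ and $z$ is odd. Hence the events are independent.

This proves (1) for Tables 1–5. Since each $e_p$ was computed separately, it also gives the identities for the reductions of these cosets modulo each $p^t\parallel N$.

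**The question of Bringmann and Kane.** Let $a=(1,2,2)$ and $N=6$. Both $h=(1,0,3)$ and $h=(3,1,2)$ require $n\equiv19\pmod{24}$. For such $n$, the map
$$(x,y,z)\mapsto(x,\,y+z,\,y-z)$$
is a bijection onto the representations of $n$ as a sum of three squares, since those squares are all odd.

Exactly one of the new coordinates is prime to 3. With probability $1/3$ it is $x$, and then 3 divides $y$ and $z$. With probability $2/3$ it is one of $y\pm z$, and then $3\mid x$ and $3\nmid yz$.

Also, exactly one of $y,z$ is odd, and swapping them preserves both of these events. Including the factor $2^{-s}$, the two ratios are
$$\frac12\cdot\frac12\cdot\frac13=\frac1{12}\qquad\text{and}\qquad\frac14\cdot\frac12\cdot\frac23=\frac1{12}.$$
This is the combinatorial argument requested in [BK, Remarks 1.2(2)], and it completes the proof of the Theorem. ∎

## 6. Corrections to the printed entries

Each printed entry below fails at the stated $n$.

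| $a$ | printed $h;\,N$ | printed | correct | $n$ |
|---|---|---|---|---|
|1,1,3|1,3,2; 8|$M=8$|$M=16$|14|
|1,1,8|0,0,1; 4|$M=16$|$M=32$|24|
|1,2,6|0,2,1; 6|$h=(0,2,1)$|$h=(3,3,2)$|123|
|1,3,6|0,2,3; 6|$d=1/1$|$d=1/2$|102|
|1,4,4|0,0,1; 4|$h=(0,0,1)$|$h=(0,1,1)$|8|
|1,4,24|4,2,1; 8|$m=65$|$m=56$|65|
|1,6,16|0,1,0; 3|$d=1/4$|$d=1/2$|6|
|1,9,12|3,1,3; 6|$m=196$|$m=198$|196|
|2,2,3|0,3,1; 6|$m=2$|$m=21$|2|
|3,10,30|0,1,1; 4|$m=4$|$m=8$|52|

At $n=24$, $102$ and $6$ the true ratio is $1/2$. In the other seven cases the form represents $n$ but the printed coset does not.
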